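\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rt}{\rightarrow}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Frobenius pushforwards]{Frobenius pushforwards and derived categories of surfaces without rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over an algebraically closed field of characteristic $p>0$. It is called $F$-thick if some Frobenius pushforward $F^n_*\cO_X$ generates its bounded derived category. A smooth projective curve is $F$-thick only if it is rational. We show that in higher dimension $F$-thickness does not imply uniruledness, or even the existence of one rational curve. For every $p$, each ordinary abelian surface has a finite purely inseparable cover which is smooth, has ample canonical bundle and is $F$-thick. There are similar examples in all even dimensions. The proof uses a criterion for generation in terms of multiplication maps, together with Thomason's classification of thick tensor ideals.
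\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $X$ be a smooth projective variety over $k$. Write $F\colon X\rt X$ for the absolute Frobenius and $D(X)$ for the bounded derived category of coherent sheaves. An object $G$ \emph{generates} $D(X)$ if $\thick(G)$, the smallest thick subcategory containing $G$, is all of $D(X)$. Ballard, Iyengar, Lank, Mukhopadhyay and Pollitz call $X$ \emph{$F$-thick} if $F^n_*\cO_X$ generates $D(X)$ for some $n\geq 1$, and they took up the problem of deciding which varieties have this property, see \cite{BILMP}.

Projective spaces, some quadrics and blow-ups of $\mathbb{P}^2$ in at most four general points are $F$-thick, see \cite{BILMP}. So are flag varieties when $p$ exceeds the Coxeter number, see \cite[Corollary 1.1]{Sa}. All of these are rational. On the other hand a smooth projective curve is $F$-thick if and only if it has genus zero, see \cite[Theorem 4.10]{BILMP}. Ruled surfaces over curves of positive genus and abelian varieties are not $F$-thick, see \cite[Section 4]{BILMP}. The related property of $D$-affinity forces a smooth projective variety to be simply connected, see \cite{La}. A $D$-affine surface of general type was recently found in characteristic two, see \cite{CP}. That surface is purely inseparable over $\mathbb{P}^2$, so it is still unirational.

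These results leave open whether the theorem on curves extends to higher dimension, even in the following weak form.
\begin{center}
\emph{Is every smooth projective $F$-thick variety uniruled?}
\end{center}
We show that the answer is no, in every characteristic and already for surfaces.

\begin{theorem}\label{main}
Let $S$ be an ordinary abelian surface over $k$. There is a smooth projective surface $X$ with ample canonical bundle and a finite purely inseparable morphism $X\rt S$ such that $F^6_*\cO_X$ generates $D(X)$. If $p\geq 5$ then one may replace $F^6$ by $F^2$. In particular $X$ is $F$-thick and contains no rational curve.
\end{theorem}

The morphism $X\rt S$ is a universal homeomorphism and $S$ is not $F$-thick. So $F$-thickness cannot be characterized by invariants of the \'etale topology.

\begin{s}\label{affine}
Our construction needs only one feature of $S$. Let $Y$ be a smooth variety of dimension $d$ and let $q=p^e$ with $e\geq 1$. We call regular functions $s_1,\ldots,s_d$ on an open set $U$ \emph{coordinates} if $ds_1,\ldots,ds_d$ is a basis of $\Omega_U$. An \emph{affine structure of level $q$} on $Y$ is an $\cO_Y$-submodule $\cA$ of $\cO_Y^{1/q}$ such that $Y$ is covered by open sets $U$, each with coordinates for which
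\[
\cA|_U=\cO_U\oplus\cO_U s_1^{1/q}\oplus\cdots\oplus\cO_U s_d^{1/q}.
\]
This is a version of the Frobenius-affine structures of Hoshi \cite{Ho} and Wakabayashi \cite{Wa}. We use only the definition. Theorem \ref{main} is deduced from the next result.
\end{s}

\begin{theorem}\label{general}
Let $S$ be a smooth projective surface with an affine structure of level $q=p^e\geq 5$. There is a smooth projective surface $X$ and a finite purely inseparable morphism $f\colon X\rt S$ of degree $q^2$ such that
\begin{enumerate}[\rm (1)]
\item $\omega_X$ is ample and globally generated;
\item $f_*\cO_X$ generates $D(S)$;
\item $F^n_*\cO_X$ generates $D(X)$ for all $n\geq 2e$.
\end{enumerate}
\end{theorem}

Applying it to products of curves we also obtain

\begin{theorem}\label{higher}
Let $m$ and $g$ be positive integers. There is a smooth projective $F$-thick variety $Y$ over $k$ of dimension $2m$ with the following properties.
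\begin{enumerate}[\rm (1)]
\item $\omega_Y$ is ample and globally generated.
\item Every curve in $Y$ has geometric genus at least $g$.
\item $D(Y)$ has no non-trivial semiorthogonal decomposition.
\end{enumerate}
\end{theorem}

It is observed in \cite{BILMP} that $F$-thick varieties overlap considerably with varieties having a full exceptional collection. By (3) an $F$-thick variety need not have any exceptional object.

\emph{Method of proof:} A purely inseparable cyclic cover of $S$ has the powers $M^{-j}$ of an ample line bundle as summands of its structure sheaf, but it is usually singular. We form such a cover of $\Spec\cO_S^{1/q}$ and divide it by infinitesimal translations whose direction varies over $S$. For a suitable direction the quotient $X$ is smooth. Smooth quotients of singular varieties by infinitesimal groups occur in the work of Bombieri and Mumford \cite{BM}, and the idea of varying the direction goes back to Moret-Bailly \cite{MB}. The direct sum decomposition does not descend to $X$. What we can still prove is that certain multiplication maps $M^{-j}\rt M^{1-j}$ vanish in the Verdier quotient $D(S)/\thick(f_*\cO_X)$. An argument with Koszul complexes shows that this quotient is then zero. Finally Thomason's classification of thick tensor ideals \cite{Th} transfers generation from $S$ to $X$.

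The paper is arranged as follows. Section two contains two lemmas on thick subcategories. In section three we construct $X$ and show that it is smooth. Theorem \ref{general} is proved in section four, and Theorems \ref{main} and \ref{higher} in section five.

\section{Preliminaries}
Varieties and curves are integral. Tensor products and pullbacks of complexes are derived.

\begin{s}\label{facts}
Let $Y$ be a smooth projective variety, so that every object of $D(Y)$ is perfect. We use three known results.
\begin{enumerate}[\rm (1)]
\item A thick subcategory containing all powers $M^i$, $i\in\Z$, of an ample line bundle $M$ is equal to $D(Y)$, see \cite[Theorem 4]{Or}.
\item A thick tensor ideal of $D(Y)$ is determined by the union of the supports of its objects, see \cite[Theorem 3.15]{Th}. For fixed $G$, the thick subcategory generated by all $E\otimes G$ with $E\in D(Y)$ is a tensor ideal. So it equals $D(Y)$ if $G$ has support $Y$.
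\item If $\cT$ is a thick subcategory then the Verdier quotient functor $D(Y)\rt D(Y)/\cT$ is exact, and the objects it sends to zero are exactly those of $\cT$, see \cite[Section 2.1]{Ne}.
\end{enumerate}
We say that a morphism \emph{vanishes modulo $\cT$} if its image in $D(Y)/\cT$ is zero. A morphism whose cone lies in $\cT$ becomes invertible in $D(Y)/\cT$.
\end{s}

\begin{lemma}\label{transfer}
Let $f\colon X\rt Y$ be a finite surjective morphism of smooth projective varieties. Assume that $r^{p^n}\in\cO_Y$ for every local section $r$ of $f_*\cO_X$. If $f_*\cO_X$ generates $D(Y)$ then $F^n_*\cO_X$ generates $D(X)$.
\end{lemma}
\begin{proof}
The ring maps $r\mapsto r^{p^n}$ define a morphism of schemes $h\colon Y\rt X$ with $hf=F^n_X$ and $fh=F^n_Y$. So $h$ is finite and surjective, and $F^n_*\cO_X=h_*(f_*\cO_X)$. Since $f_*\cO_X$ generates $D(Y)$, the category $\thick(F^n_*\cO_X)$ contains $h_*G$ for every $G\in D(Y)$. In particular it contains $h_*h^*E\cong E\otimes h_*\cO_Y$ for every $E\in D(X)$. The sheaf $h_*\cO_Y$ has support $X$, so \ref{facts}(2) applies.
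\end{proof}

The next lemma is our criterion for generation.

\begin{lemma}\label{criterion}
Let $M$ be an ample line bundle on a smooth projective surface $S$ and let $x_0,x_1,x_2\in H^0(S,M)$ have no common zero. Let $\cT$ be a thick subcategory of $D(S)$. If the maps
\[
x_\nu\colon M^i\rt M^{i+1}\qquad(\nu=0,1,2,\quad -4\leq i\leq 0)
\]
vanish modulo $\cT$ then $\cT=D(S)$.
\end{lemma}
\begin{proof}
Write $E(i)=E\otimes M^i$. Multiplication by a section $y$ of $M$ is a natural transformation $E\rt E(1)$ on $D(S)$.

Claim: Let $E'\rt E\rt E''\rt E'[1]$ be a triangle in $D(S)$. If $y^a\colon E''\rt E''(a)$ and $y^b\colon E'(a)\rt E'(a+b)$ vanish modulo $\cT$ then so does $y^{a+b}\colon E\rt E(a+b)$.

Indeed, by naturality the composite $E\rt E(a)\rt E''(a)$ is zero in $D(S)/\cT$. So in that category $y^a\colon E\rt E(a)$ factors through $E'(a)\rt E(a)$. By naturality again the composite $E'(a)\rt E(a)\rt E(a+b)$ is zero there. This proves the claim.

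Consider the Koszul complexes on $x_0$ and on $x_0,x_1$,
\[
K_1=[M^{-1}\rt\cO_S],\qquad K_2=[M^{-2}\rt (M^{-1})^{\oplus 2}\rt\cO_S],
\]
with $\cO_S$ in degree zero. Let $K'$ be the subcomplex of $K_2(-2)$ formed by the terms in degrees $-1$ and $0$. There are triangles
\[
M^{-1}\rt K'(1)\rt (M^{-2})^{\oplus 2}[1]\rt M^{-1}[1],
\]
\[
K'\rt K_2(-2)\rt M^{-4}[2]\rt K'[1].
\]
Apply the claim to the first triangle, using the hypothesis for $i=-2$ and $i=0$. We find that $x_2^2\colon K'(1)\rt K'(3)$ vanishes modulo $\cT$. The second triangle and the hypothesis for $i=-4$ then show that $x_2^3\colon K_2(-2)\rt K_2(1)$ vanishes modulo $\cT$. But the Koszul complex on $x_0,x_1,x_2$ is exact, so $x_2\colon K_2(i-1)\rt K_2(i)$ is an isomorphism for every $i$. Hence $K_2(i)\in\cT$ for all $i$.

The cone of $x_1\colon K_1(i-1)\rt K_1(i)$ is $K_2(i)$, so all these maps are invertible in $D(S)/\cT$. By the claim, applied to the triangle
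\[
M^{-1}\rt K_1(-1)\rt M^{-2}[1]\rt M^{-1}[1],
\]
the map $x_1^2\colon K_1(-1)\rt K_1(1)$ vanishes modulo $\cT$. Hence $K_1(i)\in\cT$ for all $i$.

It follows that $x_0\colon M^{i-1}\rt M^i$ is invertible in $D(S)/\cT$ for all $i$. For $i=0$ it vanishes modulo $\cT$. So $M^i\in\cT$ for all $i$, and we conclude by \ref{facts}(1).
\end{proof}

\begin{s}\label{roots}
Let $Y$ be a smooth variety and let $q=p^e$. As an $\cO_Y$-module, the sheaf of rings $\cO_Y^{1/q}$ is $F^e_*\cO_Y$. Coordinates $s_1,\ldots,s_d$ on $U$ define an \'etale morphism $U\rt\mathbb{A}^d$, and Frobenius commutes with \'etale base change. Thus, writing $\sigma_i=s_i^{1/q}$, we have
\[
\cO_U^{1/q}=\cO_U[\sigma_1,\ldots,\sigma_d]/(\sigma_1^q-s_1,\ldots,\sigma_d^q-s_d).
\]
The monomials in the $\sigma_i$ with all exponents less than $q$ form a basis over $\cO_U$.
\end{s}

\section{The surface $X$}
Throughout this section $S$ is a smooth projective surface with an affine structure $\cA$ of level $q=p^e$. Set $\cP=\cO_S^{1/q}$ and $N=\det(\cA/\cO_S)$. A bar denotes the image of a section of $\cA$ in $\cA/\cO_S$, and likewise after a twist.

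\begin{s}\label{choices}
Fix an ample line bundle $M$ such that
\[
\cP^\vee\otimes M,\qquad \cA\otimes M^q,\qquad N\otimes M^{q-1}
\]
are globally generated and $\omega_S\otimes M^{q^2-1}$ is very ample. Any high power of an ample line bundle will do. Set
\[
W=\{\varphi(1)\mid\varphi\in\Hom_{\cO_S}(\cP,M)\}\subseteq H^0(S,M).
\]
By \ref{roots}, evaluation at $1$ is a surjection $\cP^\vee\otimes M\rt M$. So the sections in $W$ generate $M$.

Choose $w\in H^0(S,\cA\otimes M^q)$ such that the zero set $Z$ of $\overline{w}$ is finite. A general $w$ has this property. Indeed the sections $\overline{w}$ generate the rank two bundle $(\cA/\cO_S)\otimes M^q$, so the variety of pairs consisting of a section $w$ and a zero of $\overline{w}$ has dimension $h^0(S,\cA\otimes M^q)$.

Choose non-zero sections $x\in W$ and $b\in H^0(S,N\otimes M^{q-1})$ which vanish at no point of $Z$. Put
\[
c=x^2b\in H^0(S,N\otimes M^{q+1}).
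\]
Then $c\neq 0$, and $c$ and $\overline{w}$ have no common zero.
\end{s}

\begin{s}\label{construction}
Let
\[
\cB=\bigoplus_{j=0}^{q-1}\cP\otimes M^{-j}
\]
be the $\cP$-algebra obtained by adjoining a $q$-th root of $w$. Its multiplication is defined by the map $w\colon M^{-q}\rt\cA\subseteq\cP$. On the submodule $\cA\oplus M^{-1}$ of $\cB$ define an $\cO_S$-linear map
\[
\delta\colon\cA\oplus M^{-1}\rt N\otimes M^q,\qquad \delta(a,m)=\overline{a}\wedge\overline{w}+cm.
\]
It is surjective because $c$ and $\overline{w}$ have no common zero. So $\cE=\ker\delta$ is a vector bundle of rank three containing $\cO_S$, and $\det\cE\cong M^{-q-1}$. Let $\cR$ be the $\cO_S$-subalgebra of $\cB$ generated by $\cE$. We define
\[
f\colon X=\Spec_S\cR\rt S.
\]
\end{s}

\begin{s}\label{local}
Let $U$ be an affine open set with coordinates $s_1,s_2$ as in \ref{affine} and with a generator $t$ of $M^{-1}$. Put $\sigma_i=s_i^{1/q}$. Trivialize $M$ using $t$, and $N$ using $\overline{\sigma}_1\wedge\overline{\sigma}_2$. Then $c$ becomes a function on $U$, and
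\[
w=w_0+w_1\sigma_1+w_2\sigma_2\qquad\text{with }w_i\in\cO_S(U).
\]
The set $Z\cap U$ is given by $w_1=w_2=0$. We have
\[
\cB|_U=\cO_U[\sigma_1,\sigma_2,t]/(\sigma_1^q-s_1,\ \sigma_2^q-s_2,\ t^q-w),
\]
\[
\delta(1)=0,\qquad\delta(\sigma_1)=w_2,\qquad\delta(\sigma_2)=-w_1,\qquad\delta(t)=c.
\]
Call $U$ \emph{small} if one of $c,w_1,w_2$ is a unit on $U$. The small open sets cover $S$.
\end{s}

\begin{lemma}\label{equations}
Let $U$ be small. There is a basis $1,z_1,z_2,z_3$ of $(\cA\oplus M^{-1})|_U$, and there are polynomials $\ell_1,\ell_2,\ell_3\in\cO_S(U)[z_1,z_2]$ of degree at most one, such that
\begin{enumerate}[\rm (1)]
\item $1,z_1,z_2$ is a basis of $\cE|_U$;
\item $\cB|_U=\cO_U[z_1,z_2,z_3]/(z_1^q-\ell_1,\ z_2^q-\ell_2,\ z_3^q-\ell_3)$;
\item the differentials $d\ell_1,d\ell_2$ are linearly independent at every point of $U\times\mathbb{A}^2$, where $z_1,z_2$ are the coordinates on $\mathbb{A}^2$;
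\item $t\in\cR(U)+c\,\cB(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We make invertible affine changes of variables in the polynomial ring $\cO_S(U)[\sigma_1,\sigma_2,t]$.

Case 1: $c$ is a unit. Put $a_1=w_2/c$ and $a_2=-w_1/c$, and let
\[
z_1=\sigma_1-a_1t,\qquad z_2=\sigma_2-a_2t,\qquad z_3=t.
\]
Then (1) and (4) are clear. As $w_1a_1+w_2a_2=0$ we have $w=w_0+w_1z_1+w_2z_2$. Set
\[
\ell_1=s_1-a_1^qw,\qquad\ell_2=s_2-a_2^qw,\qquad\ell_3=w.
\]
For $i=1,2$ we have
\[
z_i^q-\ell_i=(\sigma_i^q-s_i)-a_i^q(t^q-w),
\]
which gives (2). Also $d\ell_i=ds_i-a_i^q\,dw$. At a point lying over $Z$ both $a_1$ and $a_2$ vanish, so there $d\ell_i=ds_i$. At any other point the class of $dw$ modulo $ds_1,ds_2$ is $w_1dz_1+w_2dz_2\neq 0$, so $ds_1,ds_2,dw$ are linearly independent. In both situations (3) holds.

Case 2: $w_2$ is a unit. Put $a=c/w_2$ and let
\[
z_1=w,\qquad z_2=t-a\sigma_1,\qquad z_3=\sigma_1.
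\]
Then (1) holds, and (4) follows from $t=z_2+a\sigma_1$. Set
\[
\ell_1=w_0^q+w_1^qs_1+w_2^qs_2,\qquad\ell_2=z_1-a^qs_1,\qquad\ell_3=s_1.
\]
Assertion (2) follows from the identities
\begin{align*}
z_1^q-\ell_1&=w_1^q(\sigma_1^q-s_1)+w_2^q(\sigma_2^q-s_2),\\
z_2^q-\ell_2&=(t^q-w)-a^q(\sigma_1^q-s_1),\\
z_3^q-\ell_3&=\sigma_1^q-s_1.
\end{align*}
Finally $d\ell_1=w_1^q\,ds_1+w_2^q\,ds_2$ and $d\ell_2=dz_1-a^q\,ds_1$ are everywhere linearly independent.

Case 3: $w_1$ is a unit. Argue as in Case 2, with $a=-c/w_1$ and with $\sigma_2,s_2$ in place of $\sigma_1,s_1$ in the definitions of $z_2,z_3,\ell_2,\ell_3$.
\end{proof}

\begin{theorem}\label{smooth}
With the notation of \ref{construction} the following hold.
\begin{enumerate}[\rm (1)]
\item The $\cO_S$-modules $\cR$ and $\cB/\cR$ are locally free, and $\cR$ has rank $q^2$.
\item $r^{q^2}\in\cO_S$ for every local section $r$ of $\cR$.
\item $X$ is a smooth projective surface.
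\item $\omega_X\cong f^*(\omega_S\otimes M^{q^2-1})$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $U$ be small and put $\cR'=\cO_U[z_1,z_2]/(z_1^q-\ell_1,z_2^q-\ell_2)$. By \ref{equations}(2) we have $\cB|_U=\cR'[z_3]/(z_3^q-\ell_3)$, which is free over $\cR'$ with basis $1,z_3,\ldots,z_3^{q-1}$. So $\cR'$ embeds in $\cB|_U$, and by \ref{equations}(1) its image is $\cR|_U$. Thus $\cB|_U\cong\cR|_U^{\oplus q}$ and $(\cB/\cR)|_U\cong\cR|_U^{\oplus(q-1)}$. Since $\cB$ is locally free of rank $q^3$, this proves (1).

(2) We have $\sigma_i^q=s_i$ and $t^{q^2}=w^q\in\cO_S(U)$. So the assertion holds even for local sections of $\cB$.

(3) By the proof of (1), $f^{-1}(U)$ is the subscheme of $U\times\mathbb{A}^2$ defined by $z_1^q-\ell_1$ and $z_2^q-\ell_2$. The differentials of these equations are $-d\ell_1$ and $-d\ell_2$. By \ref{equations}(3) and the Jacobian criterion, $X$ is smooth of dimension two. The morphism $f$ is finite, and by (2) it is a homeomorphism. Hence $X$ is projective and irreducible.

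(4) Let $V$ be the relative spectrum of the quotient of $\operatorname{Sym}\cE$ in which $1\in\cE$ is identified with the unit. Over a small open set $U$ this is the space $U\times\mathbb{A}^2$ used above. So $X$ is a closed subscheme of $V$, say with ideal $I$, and
\[
\omega_V|_X\cong f^*(\omega_S\otimes\det\cE).
\]
If $z$ is a local section of $\cE$ then by \ref{equations} its $q$-th power in $\cB$ lies in $\cE$. Call this element $\phi(z)$. The function $z^q-\phi(z)$ on $V$ lies in $I$. The map $z\mapsto z^q-\phi(z)$ is additive and $q$-linear over $\cO_S$, kills $\cO_S$, and sends $z_i$ to $z_i^q-\ell_i$ for $i=1,2$. It therefore induces an isomorphism $f^*F^{e*}(\cE/\cO_S)\cong I/I^2$. By adjunction
\[
\omega_X\cong f^*\bigl(\omega_S\otimes(\det\cE)^{1-q}\bigr).
\]
Now use $\det\cE\cong M^{-q-1}$.
\end{proof}

\section{Proof of Theorem \ref{general}}
We keep the notation of section three and assume $q\geq 5$.

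\begin{s}
Let $\pi\colon\cB\rt\cB/\cR$ be the projection. For $0\leq j\leq q-1$ let
\[
u_j\colon M^{-j}\rt\cP\otimes M^{-j}
\]
be the map induced by $\cO_S\subseteq\cP$. Let $\iota_j\colon M^{-j}\rt\cB$ be $u_j$ followed by the inclusion of the direct summand $\cP\otimes M^{-j}$.
\end{s}

\begin{lemma}\label{divisible}
For $0\leq j\leq q-1$ the map $\pi\iota_j$ factors through the multiplication map $c\colon M^{-j}\rt N\otimes M^{q+1-j}$.
\end{lemma}
\begin{proof}
On a small open set $U$ the image of $\iota_j$ is generated by $t^j$. Since $\cR$ is a subring of $\cB$, it follows from \ref{equations}(4) that $t^j\in\cR(U)+c\,\cB(U)$. So $\pi(t^j)$ is divisible by $c$, and the factorization exists over $U$. Such factorizations are unique, because $c\neq 0$ and $\cB/\cR$ is locally free by \ref{smooth}(1). Hence they glue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Theorem \ref{smooth}, $X$ is a smooth projective surface and $f$ is finite and purely inseparable of degree $q^2$.

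(1) By \ref{smooth}(4) and the choice of $M$, the bundle $\omega_X$ is the pullback of a very ample line bundle under a finite morphism.

(2) We have $f_*\cO_X=\cR$. Let $\cT=\thick(\cR)\subseteq D(S)$.

Claim: For $0\leq j\leq q-1$ and every $y\in W$ the map $y\colon M^{-j}\rt M^{1-j}$ vanishes modulo $\cT$.

We first note that, for a given $j$, it is enough to show that $\pi\iota_j$ vanishes modulo $\cT$. Indeed the cone of $\pi$ is $\cR[1]$, so $\pi$ is invertible in $D(S)/\cT$. Thus $\iota_j$ vanishes modulo $\cT$. Composing with the projection $\cB\rt\cP\otimes M^{-j}$ we see that $u_j$ vanishes modulo $\cT$. By the definition of $W$ we have $y=\varphi(1)$ for some $\varphi\colon\cP\rt M$. So multiplication by $y$ on $M^{-j}$ equals $(\varphi\otimes M^{-j})\circ u_j$, and it too vanishes modulo $\cT$.

We now use induction on $j$. We have $\pi\iota_0=0$ because $\cO_S\subseteq\cR$. Let $j\geq 1$. By Lemma \ref{divisible} the map $\pi\iota_j$ factors through multiplication by $c=x^2b$, which is the composite
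\[
M^{-j}\xrightarrow{\ x\ }M^{1-j}\xrightarrow{\ x\ }M^{2-j}\xrightarrow{\ b\ }N\otimes M^{q+1-j}.
\]
As $x\in W$, the middle arrow vanishes modulo $\cT$ by the claim for $j-1$. So $\pi\iota_j$ vanishes modulo $\cT$. This proves the claim.

The sections in $W$ generate $M$ and $S$ is a surface. So three general elements $x_0,x_1,x_2$ of $W$ have no common zero. Since $q\geq 5$ the claim applies to $j=0,\ldots,4$. Lemma \ref{criterion} now gives $\cT=D(S)$.

(3) This follows from (2), Theorem \ref{smooth}(2) and Lemma \ref{transfer}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{higher}}
It remains to exhibit surfaces with affine structures. The two examples below are standard, and we check them directly.

\begin{proof}[Proof of Theorem \ref{main}]
Take $q=8$ if $p=2$, $q=9$ if $p=3$ and $q=p$ otherwise. Write $q=p^e$ and $\cP=\cO_S^{1/q}$. The $k$-scheme $\Spec_S\cP$ is a Frobenius twist of $S$, so it is an ordinary abelian surface. Its morphism to $S$ is its $e$-th relative Frobenius, an isogeny with kernel $\mu_q\times\mu_q$. Hence
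\[
\cP=\bigoplus_{\chi\in(\Z/q)^2}\cP_\chi,
\]
where the $\cP_\chi$ are line bundles, $\cP_0=\cO_S$ and $\cP_\chi\cP_{\chi'}=\cP_{\chi+\chi'}$.

Let $\sigma_1,\sigma_2$ generate $\cP_{(1,0)},\cP_{(0,1)}$ on an affine open set $U$, and put $s_i=\sigma_i^q$. Then $\sigma_1,\sigma_2$ generate $\cP|_U$ as an $\cO_U$-algebra. Taking $q$-th powers gives $\cO_U=\cO_U^q[s_1,s_2]$. So $ds_1,ds_2$ generate $\Omega_U$, that is, $s_1,s_2$ are coordinates. Therefore
\[
\cA=\cO_S\oplus\cP_{(1,0)}\oplus\cP_{(0,1)}
\]
is an affine structure of level $q$. Let $X$ be given by Theorem \ref{general}. We have $2e\leq 6$, and $2e=2$ if $p\geq 5$. This gives the assertions on generation. An abelian surface contains no rational curve and $X\rt S$ is finite, so $X$ contains none either.
\end{proof}

\begin{s}\label{tango}
Let $q=p^e\geq 5$ and let $C$ be the closure in $\mathbb{P}^2$ of the affine curve
\[
v^q-v=u^{q-1}.
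\]
This is one of the Tango curves used in the construction of Raynaud surfaces, see \cite{Ra} and \cite{GZZ}. The affine curve is smooth and satisfies $dv=u^{q-2}du$, so $u$ is a coordinate on it. There is one point at infinity. In terms of $\alpha=v/u$ and $\beta=1/u$ it is the origin of the curve
\[
\alpha^q=\beta\eta,\qquad\text{where }\eta=1+\alpha\beta^{q-2}.
\]
So it is a smooth point, with uniformizer $\alpha$. Thus $C$ is a smooth plane curve of genus $(q-1)(q-2)/2$. From $u=\eta/\alpha^q$ and $\beta=\alpha^q/\eta$ we get
\[
u=\alpha^{-q}+\alpha^{q(q-3)}s,\qquad\text{where }s=\alpha\eta^{2-q}.
\]
Choose a neighborhood of the point at infinity on which $s$ is a coordinate and on which $\alpha$ is regular with no other zero. On its intersection with the affine curve $\alpha$ is a unit, and $u^{1/q}=\alpha^{-1}+\alpha^{q-3}s^{1/q}$. So $\cO\oplus\cO u^{1/q}$ and $\cO\oplus\cO s^{1/q}$ agree there and define an affine structure of level $q$ on $C$. Products of these charts define one on $C\times C$.
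\end{s}

\begin{proof}[Proof of Theorem \ref{higher}]
Choose $q=p^e\geq 5$ with $(q-1)(q-2)/2\geq g$ and let $C$ be as in \ref{tango}. Apply Theorem \ref{general} to $S=C\times C$ and set $Y=X^m$.

The sheaf $G=F^{2e}_*\cO_X$ generates $D(X)$. The local bases in \ref{roots} show that $F^{2e}_*\cO_Y\cong G\boxtimes\cdots\boxtimes G$. The external product is exact in each variable, so $\thick(F^{2e}_*\cO_Y)$ contains $E_1\boxtimes\cdots\boxtimes E_m$ for all $E_i\in D(X)$. In particular it contains all powers of an ample line bundle on $Y$. By \ref{facts}(1), $Y$ is $F$-thick.

Assertion (1) follows from \ref{general}(1). The morphism $Y\rt C^{2m}$ is finite, so every curve in $Y$ dominates $C$. Its geometric genus is then at least that of $C$, which gives (2). Kawatani and Okawa \cite{KO} proved that the derived category of a smooth projective variety with globally generated canonical bundle has no non-trivial semiorthogonal decomposition. So (3) follows from (1).
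\end{proof}

\begin{remark}
Dimension two is the smallest possible in Theorem \ref{main}, by \cite[Theorem 4.10]{BILMP}. In the definition of $\delta$ we used the alternating form on the rank two bundle $\cA/\cO_S$, and our examples all have even dimension. We do not know whether there is a non-uniruled smooth projective $F$-thick variety of odd dimension.
\end{remark}

\end{document}
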